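# Out-of-Time-Order Fluctuation-Dissipation Theorem without Time Reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation that gives the physical out-of-time-ordered correlator (OTOC) of a Gibbs state in terms of pump-probe response functions recorded while time runs forward. Unlike the theorem of Tsuji, Shitara, and Ueda, it has no skew-information remainder, needs no sign change of the Hamiltonian, and holds for a pump of any strength. A companion formula gives their bipartite OTOC in terms of a time-ordered correlator. It turns an input error $\epsilon$ into an output error of at most $\epsilon^\theta$, with $\theta=(2/\pi)\arctan e^{-\pi k_BTt/\hbar}$, at any system size. By constructing Hamiltonians we show that no universal relation to forward-time correlators has a larger exponent. For any number of operators and any regularization, we find the optimal exponent up to a time-independent factor.

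## I. Introduction

In thermal equilibrium, noise and response carry the same information. This is the content of the fluctuation-dissipation theorem (FDT) [1],

$$
C_{\{A,B\}}(\omega)=\coth\left(\frac{\beta\hbar\omega}{2}\right)C_{[A,B]}(\omega),\tag{1}
$$

which links the Fourier transforms of $\langle\{A(t),B\}\rangle$ and $\langle[A(t),B]\rangle$. Our notation is $A(t)=e^{iHt/\hbar}Ae^{-iHt/\hbar}$, $\langle\cdot\rangle=\mathrm{Tr}(\rho\,\cdot)$, $\rho=e^{-\beta H}/Z$, and $\beta=1/k_BT$.

The out-of-time-ordered correlator (OTOC) $\langle A(t)BA(t)B\rangle$, a standard probe of quantum chaos [2–4], is not of this two-point form. Tsuji, Shitara, and Ueda (TSU) [5] found an FDT for its *bipartite* version,

$$
C_{(AB)^2}(t)=\mathrm{Tr}\big[\rho^{1/2}A(t)B\,\rho^{1/2}A(t)B\big].\tag{2}
$$

For Hermitian $A$ and $B$, put $C_{\{A,B\}^2}+C_{[A,B]^2}=4\,\mathrm{Re}\,C_{(AB)^2}$ and $C_{\{A,B\}[A,B]}=2i\,\mathrm{Im}\,C_{(AB)^2}$ in the time domain. Their theorem reads

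$$
C_{\{A,B\}^2}(\omega)+C_{[A,B]^2}(\omega)=2\coth\left(\frac{\beta\hbar\omega}{4}\right)C_{\{A,B\}[A,B]}(\omega).\tag{3}
$$

As a link between chaos and response, Eq. (3) has two limitations. For *physical* OTOCs, which are ordinary thermal averages, it holds only up to Wigner-Yanase skew informations, and these are OTOCs themselves. In addition, the response on its right-hand side is an echo, which requires $H\to-H$.

Can both limitations be removed, and at what cost in precision?

Later work answers parts of this question. Haehl *et al.* [6] solved the Kubo-Martin-Schwinger (KMS) relations and expressed thermal multipoint functions through nested commutators. From four points on, their basis contains out-of-time-ordered commutators [6,7], so an echo is still needed. Equation (3) has also been connected to a fluctuation theorem [8] and used to continue imaginary-time data to OTOCs [9] (see also Ref. [10]). Protocols that avoid time reversal use other resources, such as two copies of the system [11], randomized measurements [12], or pure states and string pulses [13]. For an unknown unitary, forward-time experiments without a quantum memory can need a number of operations exponential in the system size [14].

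In this paper we remove both limitations for Gibbs states and determine the cost. That forward-time data fix OTOCs *in principle* follows from the known analyticity of thermal correlators [15]. What we add are explicit relations with size-independent error bounds, and Hamiltonians that show how far any such relation can go.

Several ingredients are borrowed. We view the OTOC as a two-point function across a perturbation, as in Ref. [3], and use boundedness in a thermal strip, as in Ref. [4]. We also use Carleman's continuation method [16]. The exponential loss of digits along a strip is known for general analytic functions of one variable [17].

Section II states the results and Sec. III interprets them. Section IV derives the relations and their error bounds, Sec. V treats higher-order OTOCs, and Sec. VI concludes. The optimality statements are proved in the Appendix.

## II. Main results

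The Hilbert space has finite but arbitrary dimension, and observables are Hermitian with norm at most one. We take $0<\beta<\infty$, $t>0$, and $0<\epsilon<1$, and write $\kappa=\pi/\beta\hbar$.

Let a pump apply an arbitrary unitary $U$ at time zero. Define

$$
X=U^\dagger A(t)U-A(t),\qquad C_\pm(s)=\langle XA(s)\pm A(s)X\rangle .\tag{4}
$$

For $s<0$, $C_\pm(s)$ are the pump-induced changes of the noise and of the commutator response of $A$ between times $s$ and $t$. For $s>0$ they are physical OTOCs. In particular,

$$
\langle U^\dagger A(t)UA(t)\rangle=\langle A^2\rangle+\tfrac12\,[C_+(t)+C_-(t)],\tag{5}
$$

$$
\big\langle[A(t),U]^\dagger[A(t),U]\big\rangle=\langle U^\dagger A(t)^2U\rangle-\langle A^2\rangle-C_+(t).\tag{6}
$$

Introduce a dimensionless time $w>0$ by

$$
\tau(w)=\frac1\kappa\ln\coth\frac w2,\qquad C^{\rm fw}_\pm(w)=C_\pm(-\tau(w)),\qquad C^{\rm oto}_\pm(w)=C_\pm(\tau(w)).\tag{7}
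$$

Extend the $+$ functions evenly and the $-$ functions oddly to $w<0$. Their Fourier transforms $C(k)=\int dw\,e^{ikw}C(w)$ exist as distributions. Our first result is that

$$
\begin{pmatrix}C_+^{\rm oto}(k)\\ C_-^{\rm oto}(k)\end{pmatrix}
=\begin{pmatrix}\cosh\pi k&\sinh\pi k\\ \sinh\pi k&\cosh\pi k\end{pmatrix}
\begin{pmatrix}C_+^{\rm fw}(k)\\ C_-^{\rm fw}(k)\end{pmatrix}\tag{8}
$$

for every $H$, $A$, and $U$. We call this the *forward-time FDT*. Only physical OTOCs appear on the left, and only forward-time responses on the right.

In the time domain, with $w_t=\ln\coth(\kappa t/2)$, it becomes

$$
\langle XA(t)\rangle=\lim_{\Lambda\to\infty}\int_{-\infty}^{\infty}dw\,K_\Lambda(w-w_t-i\pi)\,\frac{C_+^{\rm fw}(w)+C_-^{\rm fw}(w)}2,\tag{9}
$$

where $K_\Lambda(w)=\frac{3\Lambda}{8\pi}\big[\frac{\sin(\Lambda w/4)}{\Lambda w/4}\big]^4$. Suppose that the data have errors at most $\epsilon$, and take $\Lambda=\ln(1/\epsilon)/2\pi$. The error in Eq. (9) is then at most

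$$
\sqrt\epsilon+\frac{12\pi(2+\Omega/\kappa)\,e^{\kappa t}}{\ln(1/\epsilon)},\qquad \Omega^2=\langle\dot A^2\rangle.\tag{10}
$$

Our second result concerns the bipartite OTOC, and therefore each side of Eq. (3) separately:

$$
C_{(AB)^2}(t)=\lim_{\Lambda\to\infty}e^{\Lambda(1-\theta)}\int_t^\infty\frac{ds}{\beta\hbar\cosh\kappa s}
\left(\frac{\cosh\kappa t}{\sinh\kappa s-\sinh\kappa t}\right)^{i\Lambda/\pi}\langle A(t+s)B(s)A(t)B\rangle,\tag{11}
$$

$$
\theta=\frac2\pi\arctan e^{-\kappa t}.\tag{12}
$$

The correlator under the integral is time ordered. If it is known within $\epsilon$, the choice $\Lambda=\ln(1/\epsilon)$ gives $C_{(AB)^2}(t)$ within $\epsilon^\theta$.

Our third result is that this exponent cannot be improved. Call a thermal average of $m$ observables a *forward correlator* of order $m$ if its time arguments satisfy $s_1\le\dots\le s_p\ge\dots\ge s_m$ for some $p$. These are the correlators that fit on one Keldysh contour.

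Fix a target OTOC. Consider two systems at the same $\beta$ whose forward correlators, built from the observables in the target, agree within $\epsilon$ at all orders $m\le M$ and all times $|s_i|\le t_{\max}$. Let $\mathcal E_M(\epsilon)$ be the supremum of the absolute difference of their OTOCs, in the limit $t_{\max}\to\infty$. Any reconstruction from such data, linear or not, has worst-case error at least $\mathcal E_M(\epsilon)/2$.

For the bipartite OTOC and every $4\le M\le\infty$,

$$
\epsilon^{\theta+o(1)}\le\mathcal E_M(\epsilon)\le2\epsilon^\theta\qquad(\epsilon\to0).\tag{13}
$$

There is also a bound that is uniform in time. For the physical and the bipartite OTOC alike, every finite $M\ge4$, and every $t>0$,

$$
\mathcal E_M\big(\exp(-e^{\kappa t})\big)\ge c\,M^{-8},\tag{14}
$$

where $c>0$ is a numerical constant. This remains true if only systems with $\Omega\le\kappa$ are allowed.

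## III. Physical meaning of the forward-time fluctuation-dissipation theorem

The right-hand side of Eq. (8) is measured in three steps. One probes $A$ at a time $s<0$, applies the pump at time zero, and measures $A$ at time $t$. A weak kick as the probe gives $C_-(s)$, and a weak measurement gives $C_+(s)$, after the unpumped signal is subtracted. These are responses of the susceptibility and of the noise, in the sense of nonlinear Keldysh response theory [18].

To compare with Ref. [5], take $U=e^{-i\varepsilon B}$. The $\varepsilon^2$ coefficient of Eq. (6) is $-\langle[A(t),B]^2\rangle$. That of $2iC_-(t)$ is

$$
-2i\langle A(t)BA(t)B-BA(t)BA(t)\rangle+i\langle[A(t)^2,B^2]\rangle,
$$

which is the echo response $L^{(3)}_{(AB)^2}(t,0)$ of TSU. Equation (8) thus gives both the chaos indicator and the echo response from forward-time data.

Eliminating $C_+^{\rm fw}$ from Eq. (8) yields, for $k\ne0$,

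$$
C_+^{\rm oto}(k)=\coth(\pi k)\,C_-^{\rm oto}(k)-\frac{C_-^{\rm fw}(k)}{\sinh\pi k}.\tag{15}
$$

This has the shape of the TSU relation for physical OTOCs, with a retarded response in place of the skew information. On its own, Eq. (15) is the conventional FDT for the pair $(X,A)$ in a new variable, and it lies within the scope of Ref. [6]. Equation (8) goes further because no echo enters its input.

The skew-information remainder of Ref. [5] can be the entire signal. Take four levels with Gibbs weights $p_1=p_3=1/4$ and $p_{2,4}=(1\pm\eta)/4$, where $0<\eta<1$. Let $A=|1\rangle\langle2|+|3\rangle\langle4|+{\rm H.c.}$ and $B=|2\rangle\langle3|+|4\rangle\langle1|+{\rm H.c.}$ Then $A^2=B^2=1$ and

$$
\langle A(t)BA(t)B\rangle=(p_1+p_3)e^{-i\omega t}+(p_2+p_4)e^{i\omega t}=\cos\omega t,\tag{16}
$$

where $\beta\hbar\omega=-\ln(1-\eta^2)$ can be any positive number. The echo response vanishes at all times, while $-\langle[A(t),B]^2\rangle$ sweeps its full range $[0,4]$. That response alone therefore cannot determine the physical OTOC.

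Avoiding the echo costs precision. Fix a small target accuracy and a finite $M$, and assume $\Omega\le\kappa$ in the physical case. By Eqs. (10)–(14), data of precision $\epsilon$ guarantee that accuracy up to the time

$$
t_*=\frac{\hbar}{\pi k_BT}\left[\ln\ln\frac1\epsilon+O(1)\right]\tag{17}
$$

and no further. The relations are thus of practical use only for $t\lesssim\beta\hbar$, which is a long interval at low temperature.

The cost does not grow with the system size. If $A^2=B^2=1$, the correlator in Eq. (11) can be read from a probe qubit that controls the four pulses. Take $\Lambda=\theta^{-1}\ln(1/\delta)$ and sample $s>t$ with density proportional to $1/\cosh\kappa s$. The bias is at most $\delta$ and each sample has weight $\theta\,\delta^{1-1/\theta}$, so $O(\delta^{-2/\theta})$ runs give accuracy $O(\delta)$. This is consistent with Ref. [14], whose setting supplies no finite-temperature Gibbs state.

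## IV. Proof of the forward-time fluctuation-dissipation theorem

On the tube $\mathcal T=\{z\in\mathbb C^N:\sum_jz_j=1,\ \mathrm{Re}\,z_j\ge0\}$ define the analytic function

$$
G(z)=\mathrm{Tr}\big[\rho^{z_1}O_1\cdots\rho^{z_N}O_N\big],\qquad |G(z)|\le\prod_j\|O_j\|.\tag{18}
$$

The bound is Hölder's inequality, since $\rho^{z}$ has unit Schatten norm of index $1/\mathrm{Re}\,z$.

We begin with Eqs. (8)–(10). The only property of $X$ that we use is $\|X\|\le2$. The results therefore also hold for $X=BA(t)B$, which gives $\langle BA(t)BA(t)\rangle$ from forward correlators of order four.

By Eq. (18), $f(s)=\langle XA(s)\rangle$ satisfies $|f|\le2$ for $0\le\mathrm{Im}\,s\le\beta\hbar$. Cyclicity of the trace gives $f(s+i\beta\hbar)=\langle A(s)X\rangle$.

The relation $e^{\kappa s}=\tanh(w/2)$ maps $0<\mathrm{Im}\,w<\pi$ conformally onto this strip. Put $F(w)=f(s(w))$. A real $w>0$ corresponds to $s=-\tau(w)$, and a real $w<0$ to $s=-\tau(|w|)+i\beta\hbar$. The shift $w\to w+i\pi$ replaces $\tanh$ by $\coth$ and so reverses $\mathrm{Re}\,s$. For real $w\neq0$ we therefore have

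$$
2F(w)=C_+^{\rm fw}(w)+C_-^{\rm fw}(w),\qquad 2F(w+i\pi)=C_+^{\rm oto}(w)+C_-^{\rm oto}(w).\tag{19}
$$

The function $F$ is bounded, and it is continuous up to the boundary except at $0$ and $i\pi$. Let $K$ be entire and $O(|w|^{-2})$ in horizontal strips. Cauchy's theorem and dominated convergence give

$$
\int dw\,K(w)F(w+i\pi)=\int dw\,K(w-i\pi)F(w).\tag{20}
$$

Choose $K(w)=\int dk\,\varphi(k)e^{ikw}$ with $\varphi$ smooth and compactly supported. Then Eq. (20) says that

$$
C_+^{\rm oto}(k)+C_-^{\rm oto}(k)=e^{\pi k}\,[C_+^{\rm fw}(k)+C_-^{\rm fw}(k)].
$$

The even and odd parts of this identity in $k$ are the two rows of Eq. (8).

Next choose $K(w)=K_\Lambda(w-w_t)$. On the real axis $K_\Lambda$ is a probability density with $\int|w|K_\Lambda\,dw=12\ln2/\pi\Lambda<3/\Lambda$. By Eq. (20), the integral in Eq. (9) is an average of $F(w+i\pi)$ around $w_t$, and $F(w_t+i\pi)=f(t)$. We claim that

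$$
|F(w+i\pi)-F(w_t+i\pi)|\le\frac{4(2+\Omega/\kappa)}{w_t}\,|w-w_t|.\tag{21}
$$

For $|w-w_t|>w_t/2$ this follows from $|F|\le2$. Otherwise it follows from $|\tau'(w)|=1/(\kappa\sinh w)\le2/\kappa w_t$ and the Cauchy-Schwarz bound $|f'(s)|\le2\Omega$ for real $s$.

Since $w_t\ge2e^{-\kappa t}$, the average differs from $f(t)$ by at most $6(2+\Omega/\kappa)e^{\kappa t}/\Lambda$. This proves Eq. (9).

For an entire function of exponential type $\Lambda$ that is integrable on the real axis, the $L^1$ norm on the line $\mathrm{Im}\,w=y$ is at most $e^{\Lambda|y|}$ times that on the real axis [19]. Data errors therefore contribute at most $e^{\pi\Lambda}\epsilon$. Adding the two contributions proves Eq. (10). A finite time window removes only a neighborhood of $w=0$, whose contribution vanishes uniformly as $t_{\max}\to\infty$. ∎

For Eq. (11) we use Carleman's method [16] in the following form. Let $g$ be analytic with $|g|\le1$ in a strip or a half plane. Let $\mu$ be the harmonic (Poisson) measure on the boundary seen from a point $\zeta_0$, and let $I$ be a finite union of boundary intervals with $\mu(I)=\vartheta$. Let $u$ be the analytic function with $u(\zeta_0)=\vartheta$ whose real part is bounded, equals one on $I$, and vanishes on the rest of the boundary.

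Apply the Poisson formula to the bounded function $g\,e^{\Lambda(u-\vartheta)}$. If $|\tilde g-g|\le\epsilon$ on $I$, we obtain

$$
\left|g(\zeta_0)-\int_Id\mu\,\tilde g\,e^{\Lambda(u-\vartheta)}\right|\le(1-\vartheta)e^{-\Lambda\vartheta}+\vartheta\, e^{\Lambda(1-\vartheta)}\epsilon.\tag{22}
$$

At $\Lambda=\ln(1/\epsilon)$ the right-hand side equals $\epsilon^\vartheta$.

Take $g(s)=\langle Y(s)Y\rangle$ with $Y=A(t)B$, in the strip $-\beta\hbar<\mathrm{Im}\,s<0$. At $\zeta_0=-i\beta\hbar/2$ we have $g(\zeta_0)=C_{(AB)^2}(t)$, and $d\mu=ds/(2\beta\hbar\cosh\kappa s)$ on each edge. In the strip $\sinh\kappa s$ has negative imaginary part, so

$$
u(s)=1+\frac i\pi\ln\frac{\cosh\kappa t}{\sinh\kappa s-\sinh\kappa t}\tag{23}
$$

is analytic there. It is the function required for $I=\{s>t\}\cup\{s-i\beta\hbar:s<-t\}$, and $u(\zeta_0)=\theta$.

Both $g$ and $u$ are invariant under $s\to-s-i\beta\hbar$, so the two parts of $I$ contribute equally. Equation (22) now gives Eq. (11) and the error bound $\epsilon^\theta$.

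Finally, apply Eq. (22) with $\tilde g=0$ to half the difference of $g$ between two systems. Use compact subintervals of $I$, whose measure tends to $\theta$ as $t_{\max}\to\infty$. This gives the upper bound in Eq. (13). ∎

## V. Generalization of the forward-time fluctuation-dissipation theorem

Consider any correlator of $N\ge3$ observables, some of which may be required to coincide:

$$
\mathrm{Tr}\big[\rho^{a_1}O_1(t_1)\cdots\rho^{a_N}O_N(t_N)\big]=G(z^*),\qquad z^*=a+ix,\quad x_j=\frac{t_{j-1}-t_j}{\beta\hbar}.\tag{24}
$$

Here $a_j\ge0$, $\sum_ja_j=1$, and indices are taken modulo $N$. We call the $x_j$ gaps.

A *sector* $\sigma$ consists of an index $q$ and a division of the list $q+1,\dots,q+N-1$ into an initial part $S_-$ and a final part $S_+$. Either part may be empty, so there are $N^2$ sectors. With $e_q$ the $q$th unit vector, put

$$
\mathcal F_\sigma=\{z\in\mathcal T:\ \mathrm{Re}\,z=e_q,\ \pm\mathrm{Im}\,z_j\ge0\text{ for }j\in S_\pm\}.
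$$

On $\mathcal F=\bigcup_\sigma\mathcal F_\sigma$, the value $G(z)$ is a forward correlator.

The gaps with the wrong sign for $\sigma$ form the sets $W_\pm=\{j\in S_\pm:\pm x_j<0\}$. Call $\sigma$ *admissible* if $a_j>0$ for all $j\in\{q\}\cup W_+\cup W_-$. We measure the distance of the correlator from time order by

$$
D=\min_{\sigma\ \rm admissible}D_\sigma,\qquad D_\sigma=\max_\pm\sum_{j\in W_\pm}|t_{j-1}-t_j|.\tag{25}
$$

Let $b$ be the smallest nonzero $a_j$. If $0<D<\infty$, then for every $N\le M\le\infty$,

$$
\epsilon^{\theta_++o(1)}\le\mathcal E_M(\epsilon)\le2\epsilon^{\theta_-},\qquad
\theta_-=\frac b{12}e^{-\kappa D},\quad\theta_+=\frac{N^2}2e^{-\kappa D}.\tag{26}
$$

The upper bound comes from an explicit linear formula in forward correlators of order $N$. If no sector is admissible, the lower bound holds with $\theta_+=0$. This is the case for the physical OTOC, so the logarithm in Eq. (10) cannot be replaced by a power of $\epsilon$.

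The most general OTOCs treated by TSU are

$$
C^\gamma_{(AB)^n}(t)=\mathrm{Tr}\Big(\big[\rho^{\frac{1-\gamma}n}A(t)\rho^{\frac\gamma n}B\big]^n\Big).\tag{27}
$$

For $n\ge2$ their distance is

$$
D=\begin{cases}(n-1)\,t,&\gamma=0,\\ \lfloor n/2\rfloor\,t,&0<\gamma<1.\end{cases}\tag{28}
$$

To see this, note that the odd gaps are negative and the even gaps positive. For $\gamma=0$, admissibility forces $q$ to be odd and $S_-$ to be empty, so $|W_+|=n-1$.

For $0<\gamma<1$ every sector is admissible. An alternating list of length $p$ has at least $\lfloor p/2\rfloor$ entries of each sign, so $|W_-|+|W_+|\ge n-1$. Taking $q$ even and $|S_-|=2l+1$ gives $|W_-|=l$ and $|W_+|=n-1-l$. Balancing the two yields Eq. (28). In particular, the exponent of a fully regularized six-point OTOC decays at the same rate as that of a four-point OTOC.

We now prove the upper bound in Eq. (26). The idea, familiar from the method of analytic discs [20], is to map a half plane into $\mathcal T$ so that it passes through $z^*$ and has part of its boundary in $\mathcal F$.

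Fix an admissible sector with $D_\sigma=D$. Since $D>0$, at least two $a_j$ are positive, so $b\le1/2$. Put $r=(b/6)e^{-\kappa D}$ and $\ell=\pi^{-1}\ln(b/3r)=(\kappa D+\ln2)/\pi$. For real $p<p'$ and $\mathrm{Im}\,\zeta>0$ define

$$
u_{p,p'}(\zeta)=\frac1{i\pi}\left[\ln\frac{\zeta-p'}{\zeta-p}-\ln\left|\frac{i-p'}{i-p}\right|\right].\tag{29}
$$

Its real part is the harmonic measure of $(p,p')$, and it is real at $\zeta=i$.

The four functions $u_0=u_{-r,r}$, $u_+=u_{-b,-r}$, $u_-=u_{r,b}$, and $u_\infty=1-u_{-b,b}$ have nonnegative real parts and sum to one. For $\xi\in I=(-r,r)$ we have $(b\pm\xi)/(r\pm\xi)\ge b/2r$. Together with $\sqrt{1+b^2}\le3/2$ and $r\le b/6$, this gives

$$
\pm\,\mathrm{Im}\,u_\pm\ge\ell,\qquad|\mathrm{Im}\,u_\infty|\le\frac1\pi\ln\frac75\qquad\text{on }I.\tag{30}
$$

Define probability vectors $v^\pm$ by

$$
v_j^\pm=\frac1\ell\left[\max(\mp x_j,0)+\frac{a_j\ln2}\pi\right]\quad(j\in S_\pm),\qquad v_j^\pm=0\quad(j\in S_\mp),\tag{31}
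$$

with the remaining weight placed on $q$. That weight is nonnegative by Eq. (25). By admissibility, $v^\pm_j=0$ whenever $a_j=0$.

Now set

$$
z(\zeta)=ix+e_qu_0(\zeta)+v^+u_+(\zeta)+v^-u_-(\zeta)+v^\infty u_\infty(\zeta),\tag{32}
$$

where $v^\infty$ is fixed by the condition $z(i)=z^*$. Because $1-u_\infty(i)=(2/\pi)\arctan b\le\min(b,1/3)$, the vector $v^\infty$ is a probability vector with $v_j^\infty\le3a_j/2$. Hence $z(\zeta)\in\mathcal T$.

On $I$ we have $\mathrm{Re}\,z=e_q$. For $j\in S_\pm$, Eqs. (30) and (31) give

$$
\pm\,\mathrm{Im}\,z_j\ge\pm x_j+\max(\mp x_j,0)+\frac{a_j}\pi\left(\ln2-\frac32\ln\frac75\right)\ge0 .
$$

Thus $z(I)\subset\mathcal F_\sigma$. Equation (22) with $g=G(z(\zeta))$, $\zeta_0=i$, and $u=u_0$ is the promised formula. Its exponent is $\vartheta=(2/\pi)\arctan r\ge r/2=\theta_-$, and the bound on $\mathcal E_M$ follows as in Sec. IV. ∎

## VI. Conclusion

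Physical OTOCs of a Gibbs state are exact linear functionals of forward-time pump-probe responses [Eqs. (8) and (9)]. The bipartite OTOC is an exact linear functional of a time-ordered correlator [Eq. (11)], with an optimal error exponent [Eq. (13)]. At higher orders the exponent is governed by the distance from time order [Eqs. (25) and (26)].

Optimality here refers to relations that, like the FDT, hold for all Hamiltonians. Locality might allow better ones. Two further questions are left open: the exact prefactor of the exponent in Eq. (26), and whether the factor $M^{-8}$ in Eq. (14) can be removed.

## Appendix: Proof of the lower bounds in Eqs. (13), (14), and (26)

We first turn an analytic function that is small on $\mathcal F$ into a pair of thermal systems. We then choose the function.

### 1. From analytic functions to Hamiltonians

Let $\Gamma$ be holomorphic near $\mathcal T$. Assume that it and all its derivatives decay faster than any power of $|\mathrm{Im}\,z|$, uniformly on $\mathcal T$. Using $z_1,\dots,z_{N-1}$ as coordinates, put

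$$
\|\Gamma\|=\max_q\sum_{|\alpha|\le2N}\int d^{N-1}y\,|\partial^\alpha\Gamma(e_q+iy)|.
$$

The $2N$ maps $(R_lz)_j=z_{j-l}$ and $(R_l'z)_j=\bar z_{l-j}$ preserve $\mathcal T$ and $\mathcal F$. Call $R_l$ *matching* if $O_{j+l}$ and $O_j$ denote the same observable for all $j$. Call $R'_l$ matching if the same holds for $O_{l-j-1}$ and $O_j$.

Suppose that $|\Gamma|\le\epsilon$ on $\mathcal F$, and that $\Gamma(Rz^*)=0$ for every matching map $R$ with $Rz^*\ne z^*$. We claim that, for finite $M\ge N$,

$$
\mathcal E_M(\epsilon)\ge\frac{c_N\,|\Gamma(z^*)|}{M^{2N}(1+\|\Gamma\|)},\tag{A1}
$$

where $c_N>0$ depends only on $N$. If $2^{-M}\le\epsilon$, the same lower bound holds for $\mathcal E_\infty(\epsilon)$. The systems constructed have $\langle\dot O^2\rangle\le\kappa^2$ for every observable $O$.

*Spectral weights.* Multiply $\Gamma$ by a phase so that $\Gamma(z^*)\ge0$. For $E\in\mathbb R^N$ with $E_N=0$, define

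$$
\psi(E)=\int\frac{d^{N-1}y}{(2\pi)^{N-1}}\,\Gamma(a'+iy)\,e^{(a'+iy)\cdot E}.
$$

By Cauchy's theorem, $\psi$ does not depend on the probability vector $a'$. Fourier inversion gives $\Gamma(z)=\int dE\,\psi(E)e^{-z\cdot E}$ on $\mathcal T$.

Taking $a'=e_q$ and integrating by parts gives $|\psi(E)|e^{-E_q}\le C\|\Gamma\|(1+|E|)^{-2N}$. With $Z(E)=\sum_qe^{-E_q}$, it follows that

$$
\int dE\,|\psi(E)|\,Z(E)\,(1+|E|^2)\le C_N\|\Gamma\|\tag{A2}
$$

for some $C_N\ge1$.

*A filter for the order.* Markov's inequality [21] states that $\max|p'|\le M^2\max|p|$ on $[-1,1]$ for polynomials of degree at most $M$. The functional $p\mapsto p^{(N)}(0)/N!$ on these polynomials therefore has norm at most $M^{2N}$. By the Hahn-Banach and Riesz theorems, there is a real signed measure $\nu$ on $[-1,1]$ with

$$
\int d\nu\,\lambda^m=\delta_{mN}\quad(0\le m\le M),\qquad\int|d\nu|\le M^{2N}.\tag{A3}
$$

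*Rings.* Consider $N$ levels on a ring threaded by a flux $\phi$:

$$
\beta H=\sum_jE_j|j\rangle\langle j|,\qquad
O=\frac\lambda4\sum_{j:\,O_j=O}\big(e^{i\phi/N}|j\rangle\langle j+1|+{\rm H.c.}\big).\tag{A4}
$$

Thus bond $j$ belongs to the observable in position $j$ of the target. We have $\|O\|\le1/2$ and $\|\dot O\|\le|E|/\beta\hbar$.

A correlator of order $m$ is $(\lambda/4)^m$ times a sum over closed walks of $m$ steps. Each walk carries $e^{i\phi}$ raised to its winding number. For $m=N$, the only walks of odd winding number go once around the ring. The walk that visits the sites $j+l$ $(j=1,\dots,N)$ contributes $e^{i\phi}\exp(-\sum_jz_jE_{j+l})/Z(E)$. The walk that visits $l-j$ contributes $e^{-i\phi}\exp(-\sum_jz_jE_{l-j})/Z(E)$.

*The two systems.* In a direct sum of rings, constant energy shifts give the blocks any prescribed Gibbs probabilities. Since $\sum_jz_j=1$, every correlator $G(z)$ is then the corresponding average over blocks.

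Put $\mathcal N=C_NM^{2N}(1+\|\Gamma\|)$. Define two ensembles of rings, labeled $\pm$, with weight $|\psi(E)|Z(E)\,dE\,|d\nu(\lambda)|/\mathcal N$ and flux

$$
e^{i\phi}=\pm\frac{\psi(E)}{|\psi(E)|}\,\frac{d\nu}{|d\nu|}(\lambda).
$$

By Eqs. (A2) and (A3), the total weight is at most one and $\langle\dot O^2\rangle\le(\beta\hbar)^{-2}<\kappa^2$. The remaining weight goes to a single level on which all observables vanish.

Walks of even winding number contribute equally to the two ensembles. By Eq. (A3), walks of odd winding number drop out at every order $m\le M$ except $m=N$. At that order, for any sequence of observables,

$$
G^+(z)-G^-(z)=\frac{2}{4^N\mathcal N}\left[\sum_l\Gamma(R_lz)+\sum_l\overline{\Gamma(R_l'z)}\right],\tag{A5}
$$

where the sums run over the walks that this sequence allows.

On $\mathcal F$ the difference (A5) has modulus at most $4N\epsilon/4^N<\epsilon$. For the target, the allowed walks correspond to the matching maps, which include the identity. The difference at $z^*$ is therefore at least $2\Gamma(z^*)/(4^N\mathcal N)$. At orders $m>M$ all differences are at most $2\cdot2^{-m}\le2^{-M}$.

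It remains to make the systems finite. Ring correlators are bounded and continuous in $(E,\phi,\lambda)$, uniformly for times in $[-t_{\max},t_{\max}]$. Truncate the range of $E$ and divide the parameter space into small cells. This replaces each ensemble by a finite direct sum, with an arbitrarily small change in the target, in $\langle\dot O^2\rangle$, and in all data of order at most $M$. The bound for $m>M$ is unaffected. This proves Eq. (A1).

### 2. Lower bounds in Eqs. (13) and (26)

Fix $\eta>0$. For each sector we construct a holomorphic function $h_\sigma$, bounded on $\mathcal T$ together with all its derivatives, such that

$$
\mathrm{Re}\,h_\sigma\ge0\text{ on }\mathcal T,\qquad\mathrm{Re}\,h_\sigma\ge1\text{ on }\mathcal F_\sigma,\qquad\mathrm{Re}\,h_\sigma(z^*)\le\omega_\sigma+\eta.\tag{A6}
$$

If $a_q=0$, take $h_\sigma=z_q$ and $\omega_\sigma=0$.

Otherwise choose a set $W\subset W_\pm$ as follows. For an admissible sector, $W$ is whichever of $W_\pm$ attains $D_\sigma$. For an inadmissible sector, $W=\{j\}$ with $j\in W_\pm$ and $a_j=0$.

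The variable $z_W=\sum_{j\in W}z_j$ lies in the strip $0\le\mathrm{Re}\,z_W\le1$. On $\mathcal F_\sigma$ it lies on the half line $\pm i[0,\infty)$. Let $\omega_\sigma$ be the harmonic measure of that half line seen from $z_W^*$.

For an inadmissible sector, $z_W^*$ is a boundary point off the half line, so $\omega_\sigma=0$. For an admissible sector, the map $e^{\pm i\pi z_W}$ takes the strip to a half plane, the half line to $(0,1]$, and $z_W^*$ to a point of modulus $e^{\kappa D_\sigma}$. Harmonic measure in a half plane is the subtended angle divided by $\pi$. Hence

$$
\omega_\sigma\le\frac1\pi\arcsin e^{-\kappa D_\sigma}\le\frac12e^{-\kappa D},\qquad
\omega_\sigma=\frac1\pi\arctan e^{-\kappa D_\sigma}\ \text{ if }\mathrm{Re}\,z_W^*=\tfrac12.\tag{A7}
$$

To obtain $h_\sigma$, map the strip onto the unit disc by $\chi=(e^{i\pi z_W}-i)/(e^{i\pi z_W}+i)$. All derivatives of $\chi$ are bounded on the closed strip, and the half line becomes an arc. Choose a continuous function on the circle that dominates the indicator of this arc and whose harmonic extension is at most $\omega_\sigma+\eta/2$ at $\chi(z_W^*)$. Approximate it from above, within $\eta/2$, by a real trigonometric polynomial. The latter is the real part of a polynomial in $\chi$, which we take as $h_\sigma$. This establishes Eq. (A6).

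Put $h=\sum_\sigma h_\sigma$ and $\Lambda=\ln(1/\epsilon)$, and define

$$
\Gamma(z)=P(z-z^*)\exp\Big[\sum_j(z_j-z_j^*)^2-\Lambda h(z)\Big].\tag{A8}
$$

Here $P$ is a polynomial with $P(0)\ne0$ that vanishes at the nonzero points $Rz^*-z^*$ for matching $R$. We normalize $P$ so that $|\Gamma|\le1$ on $\mathcal T$ when $\Lambda=0$.

Then $|\Gamma|\le\epsilon$ on $\mathcal F$, $|\Gamma(z^*)|=|P(0)|\,\epsilon^{\mathrm{Re}\,h(z^*)}$, and $\|\Gamma\|=O[(1+\Lambda)^{2N}]$. Using Eq. (A1) with $M=N+\lceil\log_2(1/\epsilon)\rceil$, we find

$$
\mathcal E_\infty(\epsilon)\ge c'\,(1+\Lambda)^{-4N}\,\epsilon^{\sum_\sigma\omega_\sigma+N^2\eta},\tag{A9}
$$

where $c'>0$ does not depend on $\epsilon$. Since $\eta$ is arbitrary and $\mathcal E_M\ge\mathcal E_\infty$, Eqs. (A7) and (A9) prove the lower bound in Eq. (26), including the case with no admissible sector.

For the bipartite OTOC, $a=(\frac12,0,\frac12,0)$ and exactly two sectors are admissible: $q=1$ or $3$, with $S_-$ empty. Each has $D_\sigma=t$ and $\mathrm{Re}\,z_W^*=1/2$. Equation (A7) gives $\sum_\sigma\omega_\sigma=\theta$, which completes the proof of Eq. (13).

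### 3. Proof of Eq. (14)

Now $N=4$ and $x_j=(-1)^jt/\beta\hbar$, with $a=(1,0,0,0)$ or $(\frac12,0,\frac12,0)$. Use Eq. (A8) with

$$
\Lambda=e^{\kappa t},\qquad h(z)=\sum_{j=1}^4\frac2{1+y_j},\qquad y_j=\exp\big[-i\pi(-1)^j(z_j-\tfrac12)\big].\tag{A10}
$$

On $\mathcal T$ we have $\mathrm{Re}\,y_j\ge0$. Each term of $h$ therefore has nonnegative real part, and this real part is at least one if $|y_j|\le1$.

At a point of $\mathcal F$ the four $\mathrm{Im}\,z_j$ cannot alternate strictly in sign. Thus $(-1)^j\mathrm{Im}\,z_j\le0$ for some $j$, which means $|y_j|\le1$. Hence $|\Gamma|\le\exp(-e^{\kappa t})$ on $\mathcal F$.

The matching maps are $R_l$ with $l$ even and $R_l'$ with $l$ odd. They leave $\mathrm{Im}\,z^*$ unchanged, so $P$ can be chosen independently of $t$.

From $|1+y_j|\ge\max(1,|y_j|)$ we obtain

$$
\Lambda|h(z^*)|\le8,\qquad\Lambda|\partial^\alpha h(z)|\le C_\alpha\, e^{\pi|\mathrm{Im}(z-z^*)|},
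$$

with $C_\alpha$ independent of $t$. The Gaussian in Eq. (A8) dominates any product of these exponentials. Consequently $\|\Gamma\|$ is bounded uniformly in $t$, while $|\Gamma(z^*)|\ge e^{-8}|P(0)|$. Equation (A1) now gives Eq. (14). ∎
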